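\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,shuffle,stmaryrd,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{dfn}[ex]{Definition}
\newtheorem{nota}[ex]{Notation}
\newtheorem{rem}[ex]{Remark}
\newtheorem{prop}[ex]{Proposition}
\newtheorem{lem}[ex]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathbf G}
\newcommand{\MD}{\mathcal{MD}}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\MZ}{\mathcal{MZ}}
\newcommand{\MZB}{\mathcal{MZB}}
\newcommand{\sh}{\shuffle}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lprod}{\mathop{\overleftarrow{\prod}}}
\newcommand{\rprod}{\mathop{\overrightarrow{\prod}}}
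\DeclareRobustCommand{\mb}{\genfrac{[}{]}{0pt}{}}
\DeclareRobustCommand{\mt}{\genfrac{|}{|}{0pt}{}}

\begin{document}
\title{\bf Bi-brackets and regularised multiple Eisenstein series\\ as ordered products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bachmann's two theorems on bi-brackets and regularised multiple Eisenstein series. Every generating series is written as an ordered product in two non-commuting variables. The shuffle and stuffle product formulas then hold factor by factor, and the reduction of regularised multitangent functions follows from one estimate and Liouville's theorem. The principal part computed in this reduction already has the shape of the Goncharov coproduct, so that the equality $G=G^\sh=G^\ast$ becomes a congruence modulo the letter $z_1$. The theorems of Bouillot and of Bachmann and Tasaka on which the original proof rests are not assumed.
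\end{abstract}

\tableofcontents

\section{Introduction}

For integers $s_1\geq2$ and $s_2,\dots,s_l\geq1$ consider the multiple zeta value (MZV)
\[ \zeta(s_1,\dots,s_l)=\sum_{n_1>\dots>n_l>0}n_1^{-s_1}\cdots n_l^{-s_l}\,. \]
Together with $1$ these numbers span a $\Q$-algebra $\MZ$, in which products can be expanded by the stuffle rule and by the shuffle rule. Now let $\tau$ lie in the upper half plane and order the points $m\tau+n$ of $\Z\tau+\Z$ lexicographically in $(m,n)$. The analogous sum over this lattice is, for $s_1,\dots,s_l\geq2$, the multiple Eisenstein series
\begin{equation}\label{eq:mes}
G_{s_1,\dots,s_l}=\lim_{M\to\infty}\lim_{N\to\infty}
\sum_{\substack{\lambda_1\succ\dots\succ\lambda_l\succ0\\ \lambda_j=m_j\tau+n_j,\ m_j<M,\ |n_j|\leq N}}
\lambda_1^{-s_1}\cdots\lambda_l^{-s_l}\,,
\end{equation}
introduced for $l=2$ in \cite{GKZ}. Its expansion in $q=e^{2\pi i\tau}$ involves MZV and the brackets $[s_1,\dots,s_l]$ of \cite{BK}. With the abbreviation $\kappa=-2\pi i$, which we keep throughout, one has for instance
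\begin{equation}\label{eq:g32}
G_{3,2}=\zeta(3,2)+3\zeta(3)\kappa^2[2]+2\zeta(2)\kappa^3[3]+\kappa^5[3,2]\,.
\end{equation}
The brackets are the case $r_1=\dots=r_l=0$ of the bi-brackets
\[ \mb{s_1,\dots,s_l}{r_1,\dots,r_l}=\sum_{\substack{u_1>\dots>u_l>0\\ v_1,\dots,v_l>0}}\ \prod_{j=1}^l\frac{u_j^{r_j}}{r_j!}\frac{v_j^{s_j-1}}{(s_j-1)!}\,q^{u_jv_j}\qquad(s_j\geq1,\ r_j\geq0)\,. \]
Let $\MD$ (resp.\ $\BD$) be the $\Q$-span of $1$ and the brackets (resp.\ bi-brackets), and let $\MZB$ be the $\MZ[\kappa]$-span of $\BD$.

There are two ways of extending \eqref{eq:mes} to indices containing $1$. Bachmann and Tasaka \cite{BT} used the Goncharov coproduct to define series $G^\sh$. Bachmann \cite{B1} used Bouillot's regularised multitangent functions \cite{Bo} to define series $G^{\ast,M}$ and their limits $G^\ast$. All definitions are recalled below. Our aim is a simpler proof of the two main theorems of \cite{B1}, which we state as follows.

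\begin{thmx}\label{thm:A}
\begin{enumerate}[i)]
\item $\BD$ is a $\Q$-algebra. Its subalgebras include $\MD$ and the algebras of modular and quasi-modular forms for $\mathrm{SL}_2(\Z)$ with rational coefficients. Every product of two bi-brackets has the two expansions \eqref{eq:twoprod} as a linear combination of bi-brackets.
\item The shuffle brackets $[s_1,\dots,s_l]^\sh$ lie in $\BD$ and satisfy the shuffle product formula. The stuffle brackets $[s_1,\dots,s_l]^\ast$ lie in $\MD$ and satisfy the stuffle product formula. Hence, with $1$, they span subalgebras $\MD^\sh\subset\BD$ and $\MD^\ast\subset\MD$. Moreover $[s]^\sh=[s]^\ast=[s]$, and $[s_1,\dots,s_l]^\sh=[s_1,\dots,s_l]$ if $s_2,\dots,s_l\geq2$.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{thm:B}
\begin{enumerate}[i)]
\item Each $G^\sh_{s_1,\dots,s_l}$ is an $\MZ[\kappa]$-linear combination of $1$ and shuffle brackets, and so lies in $\MZB$.
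\item For each $M\geq1$ the series $G^{\ast,M}_{s_1,\dots,s_l}\in\C[[q]]$ satisfy the stuffle product formula. The limit $G^\ast_{s_1,\dots,s_l}$ for $M\to\infty$ exists if and only if $s_1\geq2$. These limits lie in $\MZB$ and satisfy the stuffle product formula.
\item If $s_1,\dots,s_l\geq2$, then $G_{s_1,\dots,s_l}=G^\sh_{s_1,\dots,s_l}=G^\ast_{s_1,\dots,s_l}$.
\end{enumerate}
\end{thmx}

In \cite{B1} the statement on the limit is conditional on its existence. Our proof yields the criterion $s_1\geq2$ at no extra cost, but we do not claim it as new; see \cite{B2} and the vanishing of constant terms in \cite{Li}.

The proof in \cite{B1} has three substantial inputs.
\begin{enumerate}[1.]
\item \emph{Hoffman's exponential isomorphism} \cite{H}. For the shuffle brackets it is combined with auxiliary generating series, differential operators and a change of variables. Here both kinds of brackets are coefficients of a product of exponentials of primitive elements, and their product formulas need no computation.
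\item \emph{Bouillot's reduction theorem for divergent indices} \cite[Theorem 6]{Bo}. Li \cite{Li} recently gave a proof without mould calculus, by partial fractions and estimates for sums with moving truncation ranges. Here convergence, periodicity and the limits at $\pm i\infty$ all come from the single estimate \eqref{eq:U}, and no partial fractions are summed.
\item \emph{The theorem that the Goncharov coproduct gives the Fourier expansion of $G$} \cite[Theorem 1.1]{BT}. It is proved by expanding both sides into explicit sums with binomial coefficients and comparing them, and the recent accounts \cite{B3,HST} refer to that proof. Here neither side is expanded. Both are governed by the same expression $\Phi x^{k-1}\Phi^{-1}y$, where $\Phi$ is the generating series of the MZV.
\end{enumerate}

Several of our tools have appeared before. The factorisation of multitangent functions is from \cite{Bo}, and \cite{B2} writes truncated multiple Eisenstein series as convolution products, which are our ordered products in dual form. Hara, Sakugawa and Tasaka \cite{HST} describe $G^\sh$ by the Ihara group law; this is our Lemma \ref{lem:gon}. Kawamura and Maesaka \cite{KM} use the series $\Phi_\ast$ of Section \ref{sec:multi} to restate Bouillot's theorem in non-commuting variables. Laurent expansions of multitangent functions occur in \cite{Hi,Li}, and their limits at $\pm i\infty$ in \cite{Li}. The normalisation in \eqref{eq:U} is the classical one for linear difference equations \cite{Bi}. Our contribution is the short proof obtained by combining these ideas. Apart from definitions, we import only the standard facts in Notation \ref{nota} and the generators of the ring of quasi-modular forms.

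\medskip
{\bf Content of this paper}: Section \ref{sec:bi} relates bi-brackets to ordered products, and Section \ref{sec:alg} proves Theorem \ref{thm:A}. Section \ref{sec:multi} treats multitangent functions. Theorem \ref{thm:B} is proved in Section \ref{sec:mes}.

\section{Bi-brackets and ordered products}\label{sec:bi}

\begin{nota}\label{nota}
Put $z_k=x^{k-1}y$, $\h=\Q\langle x,y\rangle$ and $\h^1=\Q\langle z_1,z_2,\dots\rangle$. Let $\h^0\subset\h^1$ be spanned by the words not beginning with $y$. These spaces carry the shuffle product $\sh$ in the letters $x,y$, and $\h^0,\h^1$ also carry the stuffle product $\ast$ in the letters $z_k$.

Let $\A$ be the algebra of non-commutative power series in $x,y$, with numbers, $q$-series or functions as coefficients. Let $\A^1$ be the subalgebra of series in the $z_k$. Then $\A=\A^1\oplus\A x$, and $\pr$ denotes the projection onto $\A^1$. We write $\langle F,w\rangle$ for the coefficient of the word $w$ in $F$. Limits and estimates are meant word by word. Equivalently, one discards all words above a fixed weight and works in a finite-dimensional algebra. Ordered products are written $\rprod_uF_u=F_1F_2\cdots$ and $\lprod_uF_u=\cdots F_2F_1$.

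We use the following standard facts (see \cite{R,H,IKZ}).
\begin{enumerate}[i)]
\item The product $\sh$ is dual to the coproduct on $\A$ for which $x,y$ are primitive. The product $\ast$ is dual to the coproduct $z_k\mapsto\sum_{a+b=k}z_a\otimes z_b$ on $\A^1$, where $z_0=1$. So the coefficients of a series with constant term $1$ satisfy the shuffle (resp.\ stuffle) product formula exactly when the series is $\sh$-group-like (resp.\ $\ast$-group-like). Exponentials of primitive series are group-like, and so are products and limits of group-like series.
\item Let $\sigma$ be the anti-automorphism $x\mapsto-x$, $y\mapsto-y$ of $\A$. If $F$ is $\sh$-group-like, then $\sigma(F)=F^{-1}$.
\item As polynomial algebras, $\h=\h^1[x]$ for $\sh$, and $\h^1=\h^0[y]$ for both products. The map $z_{s_1}\cdots z_{s_l}\mapsto\zeta(s_1,\dots,s_l)$ on $\h^0$ is a homomorphism for both products.
\end{enumerate}
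By iii) there is a unique $\sh$-group-like $\Phi\in\A$ and a unique $\ast$-group-like $Z^\ast\in\A^1$ without terms of weight one whose coefficients on $\h^0$ are the MZV. Their coefficients are the regularised MZV. They lie in $\MZ$, and
\begin{equation}\label{eq:adm}
Z^\ast-\pr\Phi\in y\A\,.
\end{equation}
\end{nota}

Put $L_u=q^u/(1-q^u)$ and define polynomials $P_s\in\Q[L]$ by
\begin{equation}\label{eq:P}
P_1=L\,,\qquad P_{s+1}=\tfrac1s(L+L^2)P_s'\,.
\end{equation}
For $L=\xi/(1-\xi)$ we have $\xi\,dL/d\xi=L+L^2$, and hence $P_s(L_u)=\sum_{v>0}\frac{v^{s-1}}{(s-1)!}q^{uv}$. Since $P_s$ is monic of degree $s$ without constant term, the $P_s$ form a basis of $L\Q[L]$. The $u^rP_s/r!$ therefore form a basis of $V=L\Q[u,L]$. Define a linear map on the tensor algebra $T(V)$ by sending the empty tensor to $1$ and setting
\begin{equation}\label{eq:sum}
[f_1\otimes\dots\otimes f_l]=\sum_{u_1>\dots>u_l>0}f_1(u_1,L_{u_1})\cdots f_l(u_l,L_{u_l})\,.
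\end{equation}
The choice $f_j=u^{r_j}P_{s_j}/r_j!$ gives the bi-brackets. Thus this map sends $T(V)$ onto $\BD$ and $T(L\Q[L])$ onto $\MD$.

\begin{lem}\label{lem:prod}
Let $R\subset\C$ be a $\Q$-algebra, and let $F(u,L)\in\A$ have constant term $1$ and all other coefficients in $LR[u,L]$. Then $\lprod_uF(u,L_u)$ and $\rprod_uF(u,L_u)$ have coefficients in $R\cdot\BD$, and in $R\cdot\MD$ if $F$ does not depend on $u$. Restricting the product to $u<M$ changes each coefficient by a multiple of $q^M$, which for fixed $|q|<1$ decays exponentially in $M$.
\end{lem}
\begin{proof}
The coefficient of a word is a finite $R$-linear combination of sums \eqref{eq:sum}, obtained by cutting the word into non-empty pieces in all possible ways. The restriction removes the terms with $u_1\geq M$. For $f\in V$ the series $f(u,L_u)$ is divisible by $q^u$, and for fixed $|q|<1$ it is $O(u^C|q|^u)$ with some constant $C$.
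\end{proof}

Next we recall the partition relation of \cite{B1} with its proof. The bi-brackets are the coefficients of $\prod_jX_j^{s_j-1}Y_j^{r_j}$ in
\[ \mt{X_1,\dots,X_l}{Y_1,\dots,Y_l}=\sum_{\substack{u_1>\dots>u_l>0\\v_1,\dots,v_l>0}}\ \prod_{j=1}^le^{v_jX_j+u_jY_j}q^{u_jv_j}\,. \]

\begin{prop}
We have
\begin{equation}\label{eq:part}
\mt{X_1,\dots,X_l}{Y_1,\dots,Y_l}=\mt{Y_1+\dots+Y_l,\ \dots,\ Y_1+Y_2,\ Y_1}{X_l,\ X_{l-1}-X_l,\ \dots,\ X_1-X_2}\,.
\end{equation}
With $y_u=e^{ux}ye^{-ux}$, the series $B=1+\sum[s_1,\dots,s_l]\,z_{s_1}\cdots z_{s_l}$ satisfies
\begin{equation}\label{eq:B}
B=\lprod_u\Big(1+\sum_{k\geq1}P_k(L_u)z_k\Big)=\pr\rprod_u(1+L_uy_u)\,.
\end{equation}
\end{prop}
\begin{proof}
Put $u_{l+1}=X_{l+1}=0$. Conjugation of partitions, given by $u'_{l+1-j}=v_1+\dots+v_j$ and $v'_{l+1-j}=u_j-u_{j+1}$, permutes the range of summation. Summation by parts gives $\sum u_jv_j=\sum u'_jv'_j$ and
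\[ \sum_jv_jX_j=\sum_ju'_{l+1-j}(X_j-X_{j+1})\,,\qquad\sum_ju_jY_j=\sum_jv'_{l+1-j}(Y_1+\dots+Y_j)\,, \]
which proves \eqref{eq:part}. The first equality in \eqref{eq:B} is \eqref{eq:sum}. For the second, set all $Y_j=0$ in \eqref{eq:part} and renumber to get
\begin{equation}\label{eq:Y0}
\sum_{s_1,\dots,s_l\geq1}[s_1,\dots,s_l]\prod_jX_j^{s_j-1}=\sum_{0<u_1<\dots<u_l}\ \prod_jL_{u_j}e^{u_j(X_j-X_{j+1})}\,.
\end{equation}
The linear map $\prod_jX_j^{s_j-1}\mapsto z_{s_1}\cdots z_{s_l}$ sends $\prod_je^{u_j(X_j-X_{j+1})}$ to
\[ e^{u_1x}y\,e^{(u_2-u_1)x}y\cdots e^{(u_l-u_{l-1})x}y=\pr(y_{u_1}\cdots y_{u_l})\,.\qedhere \]
\end{proof}

\section{The algebras $\BD$, $\MD^\sh$ and $\MD^\ast$}\label{sec:alg}

The first part of Theorem \ref{thm:A} is elementary, and we argue essentially as in \cite{B1}.

\begin{proof}[Proof of Theorem \ref{thm:A} i)]
The space $V$ is closed under multiplication. So $T(V)$ carries the quasi-shuffle product with the empty tensor as unit and
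\[ (f\otimes w)\boxast(g\otimes w')=f\otimes\big(w\boxast(g\otimes w')\big)+g\otimes\big((f\otimes w)\boxast w'\big)+fg\otimes(w\boxast w')\,. \]
Multiply two sums \eqref{eq:sum}, both truncated at the same arbitrary bound. The largest summation index occurs in the first factor, in the second, or in both. Induction on the total length gives $[w][w']=[w\boxast w']$. Hence $\BD$ is an algebra. So is $\MD$, because $L\Q[L]$ is also closed under multiplication.

Comparing coefficients in \eqref{eq:part} defines a linear map $\rho$ on $T(V)$ with $[\rho w]=[w]$. This gives the two expansions
\begin{equation}\label{eq:twoprod}
[w]\cdot[w']=[w\boxast w']=[\rho(\rho w\boxast\rho w')]\,.
\end{equation}
Finally, the quasi-modular forms with rational coefficients are the polynomials over $\Q$ in $-\frac1{24}+[2]$, $\frac1{1440}+[4]$ and $-\frac1{60480}+[6]$, and the modular forms are the polynomials in the last two \cite{Z}. They therefore lie in $\MD$.
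\end{proof}

\begin{ex}
From $P_1P_2=P_3-\frac12P_2$ and $P_1\cdot uP_1=uP_2-uP_1$ one finds
\[ [1]\cdot[2]=[1,2]+[2,1]+[3]-\tfrac12[2]=[1,2]+2[2,1]+\mb21-[2]\,, \]
an analogue of $\zeta(3)=\zeta(2,1)$. In general, $\Lambda(X)=\sum_sP_sX^{s-1}=\xi e^X/(1-\xi e^X)$ satisfies
\[ \Lambda(X)\Lambda(Y)=\frac{\Lambda(X)}{e^{X-Y}-1}+\frac{\Lambda(Y)}{e^{Y-X}-1}\,, \]
which expresses the structure constants of $\boxast$ by Bernoulli numbers, as in \cite{B1}.
\end{ex}

For the second part we need the series
\[ A(t)=1+\sum_{k\geq1}t^{-k}z_k\,, \]
which is $\ast$-group-like by the formula for the coproduct. Hence the polynomials $p_k$ defined by $\log A(t)=\sum_kp_kt^{-k}$ are $\ast$-primitive. Each $p_k$ is $z_k$ plus words of weight $k$ with at least two letters $z_j$. In particular $p_1=y$.

\begin{dfn}\label{def:br}
The \emph{shuffle bracket} $[s_1,\dots,s_l]^\sh$ and the \emph{stuffle bracket} $[s_1,\dots,s_l]^\ast$ are the coefficients of $z_{s_1}\cdots z_{s_l}$ in
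\[ B^\sh=\rprod_u\exp(L_uy_u)\qquad\text{and}\qquad B^\ast=\lprod_u\exp\Big(\sum_{k\geq1}P_k(L_u)p_k\Big)\,. \]
\end{dfn}

\begin{rem}
These are the series of \cite[Section 5]{B1}. Indeed, replacing each factor $1+a_u$ of an ordered product by $\exp(a_u)$ makes the inequalities between the summation indices weak, with weight $1/(i_1!\cdots i_m!)$ if the distinct indices have multiplicities $i_1,\dots,i_m$. Doing this on the right of \eqref{eq:Y0} gives the series $h(X_l,X_{l-1}-X_l,\dots,X_1-X_2)$ which defines the shuffle brackets in \cite{B1} and, with the opposite order of indices, in \cite{BT}. Doing it in the first product of \eqref{eq:B} gives $\sum_w[\exp_\boxast w]\,w$ in the notation of \cite{B1}. The substitution $z_k\mapsto p_k$ is the transpose of Hoffman's map $\log_\ast$, so $\langle B^\ast,w\rangle=[\exp_\boxast\log_\ast w]$, which is the definition used there.
\end{rem}

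\begin{proof}[Proof of Theorem \ref{thm:A} ii)]
Each factor $e^{ux}e^{L_uy}e^{-ux}$ of $B^\sh$ is $\sh$-group-like, and each factor of $B^\ast$ is $\ast$-group-like. This gives the product formulas. By Lemma \ref{lem:prod} the coefficients lie in $\BD$ and $\MD$ respectively. We have $\langle B^\ast,z_s\rangle=\sum_uP_s(L_u)=[s]$. Since $y_u^n=e^{ux}y^ne^{-ux}$, equation \eqref{eq:B} shows that every word in $\pr B^\sh-B$ contains $yy$. The word $z_{s_1}\cdots z_{s_l}$ does not contain $yy$ if $s_2,\dots,s_l\geq2$, and this includes the case $l=1$.
\end{proof}

\section{Multitangent functions}\label{sec:multi}

\begin{dfn}
With $h_N=1+\frac12+\dots+\frac1N$ put
\begin{align*}
H(t)&=\lim_{N\to\infty}e^{-h_Ny}A(t+N)\cdots A(t+1)\,,\\
H^-(t)&=\lim_{N\to\infty}A(t-1)\cdots A(t-N)\,e^{h_Ny}\,,\\
\Psi(t)&=H(t)A(t)H^-(t)\,.
\end{align*}
\end{dfn}

\begin{lem}\label{lem:conv}
\begin{enumerate}[i)]
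\item The limits $H$ and $H^-$ exist locally uniformly on $\C\setminus\Z_{<0}$ and $\C\setminus\Z_{>0}$ respectively, and
\begin{equation}\label{eq:refl}
yH^-(t)=\sigma(H(-t))\,y\,.
\end{equation}
\item We have $\Psi(t+1)=\Psi(t)$, and $\Psi(t)\to e^{\mp\pi iy}$ uniformly as $\im t\to\pm\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\C\setminus(-\infty,0]$ put $c(t)=\gamma+\log t$, with Euler's constant and the principal branch. For $|t|\geq2$ we have $c(t+1)-c(t)=1/t+O(|t|^{-2})$ and $A(t)=1+y/t+O(|t|^{-2})$. Therefore $e^{(c(t)-c(t+1))y}A(t)=1+O(|t|^{-2})$. Conjugation by $e^{c(t)y}$ multiplies the error in each coefficient by at most a power of $\log|t|$, so
\begin{equation}\label{eq:U}
U(t):=e^{-c(t+1)y}A(t)\,e^{c(t)y}=1+O(|t|^{-3/2})\,.
\end{equation}
Infinite products of the $U(t+n)$ thus converge absolutely, and finite ones telescope:
\begin{equation}\label{eq:tel}
e^{-h_Ny}A(t+N)\cdots A(t+a)=e^{(c(t+N+1)-h_N)y}\;U(t+N)\cdots U(t+a)\;e^{-c(t+a)y}\,.
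\end{equation}
The first factor on the right tends to $1$ locally uniformly as $N\to\infty$.

For $t$ in a compact set, fix $a\geq1$ with $\operatorname{Re}t+a\geq2$. Then \eqref{eq:tel} gives the convergence of $H$. The identity $yA(t)=\sigma(A(-t))y$ gives \eqref{eq:refl} for the partial products, so $H^-$ converges as well. This proves i).

For $\pm\im t>0$ take $a=-N$. Since $c(t-N)-h_N\to\pm\pi i$, we obtain
\[ \Psi(t)=\big(\cdots U(t+1)\,U(t)\,U(t-1)\cdots\big)\,e^{\mp\pi iy}\,. \]
The right side is periodic, and periodicity extends to $\C\setminus\Z$ by continuity. The product tends to $1$ as $|\im t|\to\infty$, because $\sum_{n\in\Z}|t+n|^{-3/2}\to0$ uniformly.
\end{proof}

\begin{rem}\label{rem:bo}
The series $H$, $H^-$ and $\Psi$ are $\ast$-group-like, since all their factors are. For $s_1\geq2$ the definition gives
\[ \langle H(t),z_{s_1}\cdots z_{s_l}\rangle=\sum_{n_1>\dots>n_l>0}\ \prod_j(t+n_j)^{-s_j}\,,\qquad\langle H(t),y\rangle=\sum_{n>0}\Big(\frac1{t+n}-\frac1n\Big)\,. \]
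By Notation \ref{nota} iii) these values determine $H$. So $H(0)=Z^\ast$, and the coefficients of $H(t)$ are Bouillot's regularised Hurwitz multiple zeta functions. By \eqref{eq:refl}, those of $H^-$ arise from them by reversing the index, replacing $t$ by $-t$ and multiplying by $(-1)^{s_1+\dots+s_l}$. Hence $\Psi=HAH^-$ is the formula by which the regularised multitangent functions are defined in \cite[Section 7]{Bo}; see also \cite[Section 3.2]{Li}.
\end{rem}

Write $H(t)=\sum_{a\geq0}H_at^a$ near $t=0$, with $H_a\in\A^1$, and put
\[ \Phi_\ast=\sum_{a\geq0}H_ax^a\,,\qquad R_k=\Phi_\ast\,x^{k-1}\sigma(\Phi_\ast)\,y\in\A^1\quad(k\geq1)\,. \]
Bouillot's reduction theorem takes the following form.

\begin{prop}\label{prop:red}
With $L(t)=e^{2\pi it}/(1-e^{2\pi it})$ we have
\[ \Psi(t)=e^{-\pi iy}+\sum_{k\geq1}\kappa^kP_k(L(t))\,R_k\,. \]
\end{prop}
\begin{proof}
By \eqref{eq:refl},
\[ \Psi(t)=H(t)H^-(t)+\sum_{j\geq1}t^{-j}H(t)\,x^{j-1}\sigma(H(-t))\,y\,. \]
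As $H$ and $H^-$ are holomorphic at $0$, the coefficient of $t^{-k}$ for $k\geq1$ is
\[ \sum_{a,b\geq0}H_ax^a\cdot x^{k-1}\cdot(-x)^b\sigma(H_b)\,y=R_k\,. \]
The periodic function $f_k(t)=\kappa^kP_k(L(t))$ is holomorphic on $\C\setminus\Z$ and has principal part $t^{-k}$ at $0$. This is clear for $k=1$, and $f_{k+1}=-f_k'/k$ by \eqref{eq:P}. Moreover $f_k$ tends to $0$ as $\im t\to+\infty$ and stays bounded as $\im t\to-\infty$. The sum $\sum_kf_kR_k$ is finite in each weight. By Lemma \ref{lem:conv}, each coefficient of $\Psi-\sum_kf_kR_k$ is entire, periodic and bounded, and hence constant. Letting $\im t\to+\infty$ shows that the difference is $e^{-\pi iy}$.
\end{proof}

\begin{lem}\label{lem:phi}
The coefficients of $\Phi_\ast$ lie in $\MZ$, and $\Phi_\ast-\Phi\in y\A$.
\end{lem}
\begin{proof}
Let $\partial$ be the derivation of $\A$ with $\partial x=1$ and $\partial y=0$. It preserves $\A^1$ and $y\A$. The derivations $d/dt$ and $-\partial$ agree on $A(t+n)$ and on $e^{-h_Ny}$, hence on $H(t)$. Thus $H_a=(-\partial)^aZ^\ast/a!$, which proves the first claim.

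For every word $w$ we have $\langle\partial\Phi,w\rangle=\langle\Phi,x\sh w\rangle=\langle\Phi,x\rangle\langle\Phi,w\rangle=0$. Write $\Phi=\sum_a\Phi_ax^a$ with unique $\Phi_a\in\A^1$. Then $\partial\Phi=0$ reads $(a+1)\Phi_{a+1}=-\partial\Phi_a$, so $\Phi_a=(-\partial)^a(\pr\Phi)/a!$. By \eqref{eq:adm} we get $H_a-\Phi_a\in y\A$ for all $a$.
\end{proof}

\section{The series $G$, $G^\sh$ and $G^\ast$}\label{sec:mes}

We recall the definition of $G^\sh$ from \cite{BT}, mirrored to fit our order of indices and with $x,y$ in place of $0,1$. For $a,b\in\{x,y\}$ and a word $w$, Goncharov's formal iterated integrals \cite{G} are represented in $(\h,\sh)$ by
\[ I(y;w;x)=w\,,\qquad I(x;w;y)=\sigma(w)\,,\qquad I(a;w;a)=\begin{cases}1&\text{if $w$ is empty,}\\0&\text{otherwise.}\end{cases} \]
His coproduct is
\[ \Delta_G(w)=\sum_{w=w_0a_1w_1\cdots a_kw_k}\ \prod_{p=0}^kI(a_p;w_p;a_{p+1})\otimes a_1\cdots a_k\,. \]
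Here $k\geq0$, the $a_1,\dots,a_k$ are letters, the $w_p$ are possibly empty words, $a_0=y$, $a_{k+1}=x$, and the product is $\sh$. In \cite{BT} one works modulo the shuffle ideal generated by $x$. This means that a homomorphism on $(\h^1,\sh)$ is applied to all of $\h$ through its unique multiplicative extension vanishing at $x$. For the shuffle regularised MZV this extension is $\langle\Phi,\cdot\rangle$. For the series $\kappa^{s_1+\dots+s_l}[s_1,\dots,s_l]^\sh$ it is $\langle B^\sh(\kappa x,\kappa y),\cdot\rangle$, since $B^\sh$ is group-like and $\langle B^\sh,x\rangle=0$.

\begin{dfn}\label{def:G}
Let $s_1,\dots,s_l\geq1$.
\begin{enumerate}[i)]
\item The series $G^\sh_{s_1,\dots,s_l}$ is obtained from $\Delta_G(z_{s_1}\cdots z_{s_l})$ by applying $\langle\Phi,\cdot\rangle$ to the left factor, applying $\langle B^\sh(\kappa x,\kappa y),\cdot\rangle$ to the right factor, and multiplying. We put $\G^\sh=1+\sum G^\sh_{s_1,\dots,s_l}z_{s_1}\cdots z_{s_l}$.
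\item The series $G^{\ast,M}_{s_1,\dots,s_l}$ is the coefficient of $z_{s_1}\cdots z_{s_l}$ in
\[ \G^{\ast,M}=\Psi((M-1)\tau)\cdots\Psi(2\tau)\Psi(\tau)\,Z^\ast\,. \]
\end{enumerate}
\end{dfn}

Multiplying out the product in ii) gives the definition by deconcatenation in \cite[Section 6]{B1}.\footnote{The formula for $\mathfrak g^{\ast,M}(w)$ in the arXiv version of \cite{B1} shows an additional factor $(-2\pi i)^{|w|}$. The multitangent functions already contain this factor, and it has to be omitted for $G^\ast_k=G_k$ to hold.} The limit $M\to\infty$ may be taken coefficientwise in $q$ or pointwise on the whole upper half plane. The proof below covers both meanings.

Let $\theta$ be the continuous algebra endomorphism of $\A$ with $\theta(x)=\kappa\,\Phi x\Phi^{-1}$ and $\theta(y)=\kappa y$. It preserves $\A^1$, because
\begin{equation}\label{eq:theta}
\theta(z_k)=\kappa^k\,\Phi\,x^{k-1}\Phi^{-1}y\,.
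\end{equation}
The next lemma is the well-known duality between $\Delta_G$ and the Ihara group law (compare \cite{HST}).

\begin{lem}\label{lem:gon}
We have $\G^\sh=\pr\big(\theta(B^\sh)\,\Phi\big)=\theta(\pr B^\sh)\cdot\pr\Phi$.
\end{lem}
\begin{proof}
Put $Q_x=\Phi$ and $Q_y=1$. Since $\sigma(\Phi)=\Phi^{-1}$, we have $\sum_w\langle\Phi,I(a;w;b)\rangle\,w=Q_a^{-1}Q_b$ for all four pairs $(a,b)$. Apply the rule of Definition \ref{def:G} i) to every word $w$ in $x,y$, multiply by $w$ and sum. The terms with fixed $a_1,\dots,a_k$ add up to $\langle B^\sh,a_1\cdots a_k\rangle$ times
\[ \kappa^k\,(Q_y^{-1}Q_{a_1})\,a_1\,(Q_{a_1}^{-1}Q_{a_2})\,a_2\cdots a_k\,(Q_{a_k}^{-1}Q_x)=\theta(a_1\cdots a_k)\,\Phi\,. \]
This proves the first equality. The second holds because $\theta(Fx)\Phi=\kappa\,\theta(F)\Phi x\in\A x$ for all $F\in\A$, and $\pr(F\Phi)=F\cdot\pr\Phi$ for $F\in\A^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
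i) This is the second formula of Lemma \ref{lem:gon}, since $\Phi^{\pm1}$ have coefficients in $\MZ$.

\smallskip
ii) The series $\G^{\ast,M}$ is a product of $\ast$-group-like series, and its coefficients lie in $\C[[q]]$ by Proposition \ref{prop:red}. Put $E=e^{-\pi iy}$ and
\[ F(u,L)=1+\sum_{k\geq1}\kappa^kP_k(L)\,E^{-u}R_kE^{u-1}\,. \]
Proposition \ref{prop:red} says that $F(u,L_u)=E^{-u}\Psi(u\tau)E^{u-1}$. So $F(u,L_u)$ is $\ast$-group-like, and
\[ \G^{\ast,M}=E^{M-1}\Big(\lprod_{u<M}F(u,L_u)\Big)Z^\ast\,. \]
By Lemma \ref{lem:phi} we may apply Lemma \ref{lem:prod} with $R=\MZ[\kappa]$. It shows that
\begin{equation}\label{eq:Gast}
\G^\ast:=\Big(\lprod_uF(u,L_u)\Big)Z^\ast
\end{equation}
is a $\ast$-group-like series with coefficients in $\MZB$. It also gives $\G^{\ast,M}=E^{M-1}\G^\ast+o(1)$, because the coefficients of $E^{M-1}$ are polynomials in $M$. Every word of $\h^1$ can be written as $y^aw$ with a word $w\in\h^0$, and then
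\[ \langle\G^{\ast,M},y^aw\rangle=\sum_{j=0}^a\frac{(-\pi i(M-1))^j}{j!}\,\langle\G^\ast,y^{a-j}w\rangle+o(1)\,. \]
For $a=0$ this converges to $\langle\G^\ast,w\rangle$. For $a>0$ it diverges, since the $q$-series $\langle\G^\ast,w\rangle$ in the leading coefficient has constant term $\langle Z^\ast,w\rangle>0$. So the limit exists exactly for the words of $\h^0$, and there it is the coefficient of $\G^\ast$.

\smallskip
iii) Let $J$ be the closed ideal of $\A^1$ generated by $z_1=y$. It consists of the series in $\A^1$ all of whose words begin with $y$ or contain $yy$. Two series are congruent modulo $J$ exactly when their coefficients agree for all indices with $s_1,\dots,s_l\geq2$.

Modulo $J$ the factors $e^{\pm h_Ny}$ in $\Psi$ and in $Z^\ast=H(0)$ equal $1$. Hence $\G^{\ast,M}$ is, modulo $J$, the limit for $N\to\infty$ of the product of the $A(\lambda)$, taken in decreasing order over all $\lambda=m\tau+n\succ0$ with $m<M$ and $|n|\leq N$. The coefficients of this product are the finite sums in \eqref{eq:mes}. By ii) the double limit \eqref{eq:mes} therefore exists and equals $G^\ast_{s_1,\dots,s_l}$.

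By Lemma \ref{lem:phi} we have $\Phi_\ast\in\Phi+y\A$, and so $\sigma(\Phi_\ast)y\in\Phi^{-1}y+\A yy$. With \eqref{eq:theta} this gives $\kappa^kR_k\equiv\theta(z_k)$. As $E\equiv1$, it follows that
\[ F(u,L)\equiv\theta\Big(1+\sum_{k\geq1}P_k(L)z_k\Big)\pmod J\,. \]
Furthermore $B\equiv\pr B^\sh$ by Theorem \ref{thm:A} ii), $Z^\ast\equiv\pr\Phi$ by \eqref{eq:adm}, and $\theta(J)\subset J$ since $\theta(z_1)=\kappa z_1$. Now \eqref{eq:Gast}, \eqref{eq:B} and Lemma \ref{lem:gon} give
\[ \G^\ast\equiv\theta(B)\,Z^\ast\equiv\theta(\pr B^\sh)\cdot\pr\Phi=\G^\sh\pmod J\,.\qedhere \]
\end{proof}

\begin{ex}
We have $\Phi=1+\zeta(2)[x,y]+\zeta(3)\big([x,[x,y]]+[[x,y],y]\big)+\cdots$, where the square brackets denote commutators. Modulo $J$ and words of weight greater than $5$,
\begin{align*}
\theta(z_2)&\equiv\kappa^2\big(z_2+2\zeta(2)z_2z_2+3\zeta(3)(z_3z_2-z_2z_3)\big)\,,\\
\theta(z_3)&\equiv\kappa^3\big(z_3+\zeta(2)(z_3z_2+z_2z_3)\big)\,.
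\end{align*}
The coefficient of $z_3z_2$ in $\theta(B)Z^\ast$ is then the right side of \eqref{eq:g32}.
\end{ex}

\begin{rem}
Since $\theta(x)$ and $\theta(y)$ are $\sh$-primitive, the series $\theta(B^\sh)\Phi$ is $\sh$-group-like. By Lemma \ref{lem:gon} the $G^\sh$ thus satisfy the shuffle product formula. Together with Theorem \ref{thm:B} this also recovers the restricted double shuffle relations of \cite[Theorem 1.2]{BT}.
\end{rem}

\end{document}
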